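# When do additive codes attain the Griesmer bound?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz proved that additive $[n,r/h,d]_q^h$ codes attain the Griesmer bound for all sufficiently large $d$, and sketched a sufficient bound on $d$ that exceeds $q^{r(h+1)}$. We prove that $d\ge (r-h+7)\,q^r/(q-1)$ always suffices. We also show that the order $q^{r-1}$ is optimal for every pair $(r,h)$, except when $r-h$ divides $h$, in which case the bound is attained for all $d$. For $h\ge2$, $r>2h$ and $q\to\infty$, we determine the threshold up to an absolute constant factor.

## 1. Introduction

An additive $[n,r/h,d]_q^h$ code is an $\mathbb F_q$-subspace of $\mathbb F_{q^h}^n$ with $q^r$ elements and minimum Hamming distance $d$. Throughout, $r>h\ge1$ and

$$m=r-h,\qquad [i]=\frac{q^i-1}{q-1},\qquad \gamma(d)=\sum_{i=1}^m\left\lceil \frac d{q^i}\right\rceil .$$

The Griesmer bound for additive codes, due to Ball, Lavrauw and Popatia [1, Theorem 12], reads as follows in the form given in [5]:

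$$n\ \ge\ d+\left\lceil \gamma(d)/[h]\right\rceil. \tag{G}$$

Let $D_q(r,h)$ be the largest $d$ for which no code attains (G), and put $D_q(r,h)=0$ if there is no such $d$.

### Previous results

For linear codes ($h=1$), finiteness of $D_q$ goes back to Solomon and Stiffler [8] and Baumert and McEliece [2]. Maruta [7] proved $D_q(r,1)\ge(r-2)q^{r-1}-(r-1)q^{r-2}$ for $r\ge3$ and $q\ge 2r-3$.

For general $h$, the main theorem of Kurz [5] is that $D_q(r,h)$ is finite. Later work such as [6] quotes it in this form. The only general quantitative estimate I know is sketched in a remark in [5, Section 3], and in terms of $d$ it exceeds $q^{r(h+1)}$. Better thresholds are given in [5] for $m\le 2$, for $r=2h$, and for some small triples $(q,r,h)$. For $(r,h)=(6,2)$, the threshold obtained there has order $q^6$.

### New results

Let $b\in\{0,\dots,m-1\}$ be the residue of $h$ modulo $m$. Thus $b=h$ whenever $r>2h$.

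**Theorem 1.** For all $q,r,h$,
$$D_q(r,h)<(m+7)\,q^m[h]<(r-h+7)\frac{q^r}{q-1}.$$
More precisely:

* (a) If $b=0$, then $D_q(r,h)=0$.
* (b) If $b=1$, then $D_q(r,h)\le(m-1)q^m[h]$.
* (c) If $b\ge2$, then $D_q(r,h)<\bigl(7+(q-1)m/[b]\bigr)q^m[h]$.
* (d) If $b=2$ and $q\ge(m+2)^2$, then $D_q(r,h)<7q^m[h]$.

Parts (a) and (b) reduce to classical constructions. The main work is in (c) and (d).

**Theorem 2.**

* (a) For fixed $r,h$ with $b\ne0$, we have $\liminf_{q\to\infty}D_q(r,h)/q^{r-1}\ge 1/4$.
* (b) If $h\ge2$, $h\mid r$ and $r\ge3h$, then $D_q(r,h)>([h]/16-2)q^m$ for every $q$.

Hence $D_q(r,h)=\Theta(q^{r-1})$ for every fixed pair $(r,h)$ with $b\neq0$. If $b\ge2$, and in particular if $h\ge2$ and $r>2h$, the constants are absolute:
$$\frac14\le\liminf_{q\to\infty}\frac{D_q(r,h)}{q^{r-1}}\le\limsup_{q\to\infty}\frac{D_q(r,h)}{q^{r-1}}\le7 .$$
By Maruta's theorem, no such absolute upper bound holds for linear codes.

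We also confirm the conjecture in [5, Appendix B], with an explicit range.

**Corollary 3.** Let $h\ge2$, $h\mid r$, $r\ge3h$ and $(q,r,h)\ne(2,6,2)$. For all $s\ge(m+7)[m]$ in a suitable residue class modulo $[m]/[h]$, some additive code of size $q^r$ over $\mathbb F_{q^h}$ with $n-d\le s$ is longer than every $\mathbb F_{q^h}$-linear code with these properties.

As in [5], we partition a Solomon–Stiffler multiset into $h$-dimensional subspaces. The new ingredients are an absorber (Lemma 8), a rounding identity that makes all errors small enough to absorb (Lemma 9), and a layered construction that reuses the same copies of the ambient space (Proposition 11).

## 2. Reformulation

Dimensions are vector space dimensions, and a point is a $1$-space.

### Packings

An *$s$-packing* is a list of $m$-subspaces of $\mathbb F_q^r$ covering each point at most $s$ times.

For $n>s$, a code of length $n$, size $q^r$ and distance at least $n-s$ exists if and only if an $s$-packing of size $n$ exists. Given a code, choose an $m$-space in the kernel of each coordinate map. Given a packing $(U_i)$, use the quotient maps $\mathbb F_q^r\to\mathbb F_q^r/U_i\cong\mathbb F_{q^h}$ as coordinates.

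### Digits

A *representation* of $s\ge1$ consists of nonnegative integers $\sigma,e_1,\dots,e_{m-1}$ with
$$s[h]=\sigma[m]-\sum_t e_t[t]. \tag{1}$$
Its *distance* is $d=\sigma q^m-\sum_t e_tq^t$, and we write $E=\sum_te_t$. Summing the inequalities $\lceil d/q^i\rceil\le\sigma q^{m-i}-\sum_{t\ge i}e_tq^{t-i}$ gives
$$\gamma(d)\le\sigma[m]-\sum_te_t[t]. \tag{2}$$
Equality holds if all digits $e_t$ are at most $q-1$. This remains true if a digit $e_0$ is allowed.

The *greedy* representation has $\sigma=\lceil s[h]/[m]\rceil$, with $e_{m-1},\dots,e_1$ chosen successively as large as possible. It satisfies
$$\sum_{t<u}e_t[t]<[u]\qquad(1\le u\le m). \tag{3}$$
Since $[t+1]=q[t]+1$, all its digits are at most $q-1$, except that the lowest nonzero digit may equal $q$. In particular $E\le(q-1)m$. We denote its distance by $d^*$.

**Lemma 4.** If $\gamma(d)\le s[h]$, then $d\le d^*$.

*Proof.* As $\gamma$ is nondecreasing, it suffices to show $\gamma(d^*+1)>s[h]$. If all $e_t$ vanish, then $\gamma(d^*+1)=s[h]+m$. Otherwise let $e_v$ be the lowest nonzero digit. Then
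$$d^*+1=\sigma q^m-\sum_{t>v}e_tq^t-(e_v-1)q^v-\sum_{t=0}^{v-1}(q-1)q^t .$$
The equality case of (2) gives $\gamma(d^*+1)=s[h]+[v]-\sum_{t=0}^{v-1}(q^t-1)=s[h]+v$. ∎

### Partitions

We identify a subspace with its indicator function on points. A function is *good* if it is a sum of $h$-spaces, where repetitions and the empty sum are allowed. Write $F\succeq F'$ if $F-F'$ is good. This relation is transitive and compatible with addition.

If $F\succeq F'$, then the total multiplicities of $F$ and $F'$ agree modulo $[h]$. For such counts we use $[h+t]=q^t[h]+[t]$.

Let $V=\mathbb F_q^r$. A *hole sum* for a representation (1) is a sum $\mathcal H$ of subspaces of $V$, called *holes*, consisting of exactly $e_t$ subspaces of dimension $h+t$ for each $t$.

**Lemma 5** (cf. [5, Section 3]). If $\sigma V\succeq\mathcal H$ for some hole sum $\mathcal H$, then there is an $s$-packing of size $s+d$, where $d$ is the distance of the representation.

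*Proof.* Write $\sigma V-\mathcal H=S_1+\dots+S_n$ with $\dim S_i=h$. Counting points gives $n=s+d$. Counting the points outside a hyperplane $H$ gives
$$q^{h-1}\,\#\{i:S_i\not\le H\}\ \ge\ \sigma q^{r-1}-\sum_te_tq^{h+t-1}=q^{h-1}d .$$
So each hyperplane contains at most $s$ of the $S_i$, and their annihilators form an $s$-packing. ∎

## 3. Tools

The first two lemmas are standard.

**Lemma 6.** Let $A\le B$ with $\dim A\ge h$.

* (F1) If $h$ divides $\dim B/A$, then $B\succeq A$.
* (F2) $[h]A$ is good.
* (F3) If $\dim B/A\ge h$, then $[h]B\succeq[h]A$.

*Proof.* For (F1) it suffices to treat $\dim B/A=h$. Identify $A$ with a field, write $B=X\oplus A$, and choose a linear injection $\iota:X\to A$. The $|A|$ graphs $\{x+\alpha\iota(x):x\in X\}$, for $\alpha\in A$, partition the points of $B\setminus A$.

For (F2), take the images of one $h$-space under all elements of a Singer group, which acts regularly on the points of $A$.

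For (F3), apply (F2) in $B/A$. This writes $[h](B-A)$ as a sum of terms $C-A$ with $\dim C/A=h$. Each term is good by (F1). ∎

**Lemma 7.** Let $0\le f_1,\dots,f_{k-1}\le Q$ be integers. In $\mathbb F_Q^k$ one can choose $f_i$ subspaces of dimension $i$, for each $i$, so that every point is covered at most $k-1$ times.

*Proof.* Use the space of polynomials of degree less than $k$. In dimension $i$, take the multiples of $(X-\alpha)^{k-i}$ for $f_i$ distinct values $\alpha\in\mathbb F_Q$. A nonzero polynomial $p$ lies in at most $\sum_\alpha\operatorname{ord}_\alpha p\le k-1$ of these subspaces. ∎

Fix an $h$-space $K$. A *$K$-sum* is a sum $G=\sum_j B_j$ of subspaces properly containing $K$. Its *weight* is $\|G\|=\sum_j[\dim B_j/K]$. The total multiplicity of $G$ is congruent to $\|G\|$ modulo $[h]$.

**Lemma 8 (absorber).** Let $G$ be a $K$-sum of weight $a[h]$, with $a$ an integer. Let $U_1,\dots,U_a$ be subspaces of dimension at least $2h+1$, each containing all terms of $G$. Then
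$$[h](U_1+\dots+U_a)\succeq G .$$

*Proof.* If $\dim B/K=t\ge1$, then the $[t]$ spaces of dimension $h+1$ between $K$ and $B$ sum to $B+([t]-1)K\succeq B$. It therefore suffices to prove
$$[h]U\succeq P_1+\dots+P_{[h]}$$
whenever $\dim U\ge2h+1$, $K<P_i\le U$ and $\dim P_i=h+1$.

Fix an $(h+1)$-space $P_0$ between $K$ and $U$. By (F2) in $U/P_0$, there is a list of $(2h+1)$-spaces $C_j\ge P_0$ with
$$\sum_j(C_j-P_0)=[h](U-P_0).$$
Since $P_i$ and $P_0$ both contain $K$, the image of $P_i$ in $U/P_0$ is zero or a point. Thus $P_i\le C_j$ for at least $[h]$ indices $j$. We can therefore greedily choose distinct indices $j(1),\dots,j([h])$ with $P_i\le C_{j(i)}$.

Replace each term $C_{j(i)}-P_0$ by $C_{j(i)}-P_i$. All terms are good by (F1), and their sum is now $[h]U-\sum_{i\ge1}P_i$. ∎

**Lemma 9 (rounding).** Let $K\le Z$ with $\dim Z\le2h$, and let $x\ge0$ be an integer. There is a $K$-sum $G$ inside $Z$ such that $\|G\|<2[h]$ and $xZ+G$ is good. If $Z=K$, then $G=0$.

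*Proof.* Assume $z=\dim Z/K\ge1$, and fix $K<P\le Z$ with $\dim P=h+1$. We first show that
$$q^{h-z}Z+[h-z]P\quad\text{is good.} \tag{4}$$
Choose a $z$-space $X\le P$, write $Z=\mathbb F_{q^h}\oplus X$, and choose a linear surjection $\pi:\mathbb F_{q^h}\to X$. The $q^h$ graphs $\{v+\pi(\alpha v):v\in\mathbb F_{q^h}\}$, for $\alpha\in\mathbb F_{q^h}$, sum to $q^{h-z}(Z-X)$. The hyperplanes of $P$ containing $X$ sum to $[h-z]P+q^{h-z}X$. Adding these two families proves (4).

By (F2) we may assume $x<[h]$. Since $[h]=q^{h-z}[z]+[h-z]$, the integer $a=\lceil x/q^{h-z}\rceil$ is at most $[z]+1$. Put
$$G=(aq^{h-z}-x)Z+a[h-z]P .$$
Then $xZ+G$ is good by (4), and
$$\|G\|\le(q^{h-z}-1)[z]+([z]+1)[h-z]=[h]+[z]([h-z]-1)<2[h].\qquad∎$$

**Lemma 10 (one layer).** Let $h\ge2$ and $Z\le U$, with $\dim Z\ge h$ and $\dim U/Z=h+1$. Let $0\le f_1,\dots,f_h\le q$ be integers, and put
$$N=[h]+\sum_{c=1}^{h-1}f_c[c],\qquad M=N-\sum_{c=1}^hf_c\ \ge 0 .$$
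Then $NU\succeq MZ+\mathcal H$ for some sum $\mathcal H$ consisting of $f_c$ subspaces of dimension $\dim Z+c$ for each $c$.

*Proof.* The $[h+1]$ hyperplanes $H$ of $U$ containing $Z$ satisfy $\sum_H(H-Z)=[h](U-Z)$, and each term is good by (F1). Omit $f_h$ terms, and use the omitted hyperplanes as holes.

For each hole with $c<h$, choose $Z<B<U$ with $\dim B/Z=c$. Let $L$ range over the subspaces with $Z<L\le B$ and $\dim L/Z=1$. As in [5, Section 3],
$$\sum_L(U-L)=[c](U-Z)-(B-Z),$$
and the left side is good by (F1). Adding all these expressions proves the lemma. ∎

## 4. The partition theorems

**Proposition 11.** Let $2\le h<m$. If the greedy representation of $s$ has $\sigma\ge7[h]+E$, then $\sigma V\succeq\mathcal H$ for some hole sum $\mathcal H$.

*Proof.* Write $m=\ell h+\rho$ with $\ell\ge1$ and $1\le\rho\le h$. In a fixed complete flag of $V$, let $K$, $V_w$ and $Z_w$ be the members of dimensions
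$$h,\qquad r-wh,\qquad r-wh-1\qquad(0\le w\le\ell),$$
respectively. Thus $K\le Z_\ell<V_\ell$ and $\dim V_\ell=h+\rho$.

**Step 1: the holes with $t\ge\rho$.** For $0\le w<\ell$, apply Lemma 10 to $Z_{w+1}\le V_w$, with $f_c=e_{m-(w+1)h-1+c}$. This gives
$$N_wV_w\succeq M_wZ_{w+1}+\mathcal H_w,\qquad N_w=M_w+E_w, \tag{5}$$
where $E_w$ is the number of holes in $\mathcal H_w$. Together the $\mathcal H_w$ supply exactly the holes with $t\ge\rho$.

If $c_0<h$ is the least index with $f_{c_0}\ne0$, the bounds on the greedy digits give
$$\sum_{c<h}f_c[c]\le[c_0]+\sum_{c=c_0}^{h-1}(q^c-1)<[h].$$
If there is no such index, the sum is zero. Hence $0\le M_w<2[h]$.

**Step 2: passing through the layers.** Put $y_0=p_{-1}=0$ and
$$p_w=[h]\left\lfloor \frac{y_w}{[h]}\right\rfloor,\qquad y_{w+1}=y_w-p_w+M_w,\qquad x_w=\sigma-\sum_{v<w}E_v-y_w-p_{w-1}.$$
Then $0\le y_w<3[h]$ and $0\le p_w\le2[h]$. For $w<\ell$, it follows that
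$$x_w-N_w=\sigma-\sum_{v\le w}E_v-y_w-p_{w-1}-M_w\ \ge\ 0 .$$

We claim that, for $0\le w<\ell$,
$$\sigma V\succeq x_wV_w+p_{w-1}Z_{w-1}+y_wZ_w+\sum_{v<w}\mathcal H_v, \tag{6}$$
where $p_{-1}Z_{-1}$ means $0$. This is trivial for $w=0$. Given (6), apply (5) to $N_w$ copies of $V_w$, and apply (F1) to $y_w-p_w$ copies of $Z_w$. We obtain
$$\sigma V\succeq(x_w-N_w)V_w+p_{w-1}Z_{w-1}+p_wZ_w+y_{w+1}Z_{w+1}+\sum_{v\le w}\mathcal H_v. \tag{7}$$
Now $V_w\succeq V_{w+1}$ by (F1). Also $p_{w-1}Z_{w-1}\succeq p_{w-1}V_{w+1}$ by (F3), because $[h]$ divides $p_{w-1}$ and the codimension is $2h-1$. Since $x_w-N_w+p_{w-1}=x_{w+1}$, this proves (6) for $w+1$.

Consider (7) with $w=\ell-1$. Its first three coefficients add up to
$$\sigma-\sum_{v<\ell}E_v-y_\ell>4[h],$$
and the second and third are multiples of $[h]$. So from these three terms we can set aside $[h](U_1+\dots+U_4)$, with each $U_i\in\{V_{\ell-1},Z_{\ell-2},Z_{\ell-1}\}$. As $p_{\ell-1}\le2[h]$, we may assume $U_1\ne Z_{\ell-1}$.

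The remaining copies of $Z_{\ell-2}$ and $Z_{\ell-1}$ form a good function by (F2). Apply (F1) to the remaining copies of $V_{\ell-1}$. For some $x\ge0$ we get
$$\sigma V\succeq[h](U_1+\dots+U_4)+xV_\ell+y_\ell Z_\ell+\sum_{w<\ell}\mathcal H_w. \tag{8}$$

**Step 3: absorption.** Lemma 9 gives $K$-sums $G_1,G_2$ inside $V_\ell$, each of weight less than $2[h]$, such that $xV_\ell+G_1$ and $y_\ell Z_\ell+G_2$ are good.

Choose the holes with $t<\rho$ arbitrarily between $K$ and $V_\ell$, and call their sum $\mathcal H_*$. By (3), $\|\mathcal H_*\|<[\rho]\le[h]$. Put
$$G=G_1+G_2+\mathcal H_*,\qquad \mathcal H=\mathcal H_*+\sum_{w<\ell}\mathcal H_w .$$
Then $\mathcal H$ is a hole sum, $\|G\|<5[h]$, and (8) yields
$$\sigma V+G\succeq[h](U_1+\dots+U_4)+\mathcal H. \tag{9}$$
By (1), the total multiplicities of $\sigma V$ and $\mathcal H$ agree modulo $[h]$. Counting points in (9) therefore gives $\|G\|=a[h]$ for an integer $a\le4$.

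Every $U_i$ contains $V_\ell$. If $\rho\ge2$, every $U_i$ has dimension at least $2h+1$. If $\rho=1$, then $G_2=\mathcal H_*=0$, so $a\le1$, and $U_1$ has dimension at least $2h+1$. In either case Lemma 8 and (F2) give $[h](U_1+\dots+U_4)\succeq G$. Substituting in (9) and cancelling $G$ gives $\sigma V\succeq\mathcal H$. ∎

For fixed $m$ and $h\ge3$, the term $E$ is negligible compared with $[h]$ as $q\to\infty$. For $h=2$ it is not, and we remove it by a separate argument.

**Proposition 12.** Let $h=2<m$ and $q\ge r^2$. If the greedy representation of $s$ has $\sigma\ge7(q+1)$, then $\sigma V\succeq\mathcal H$ for some hole sum $\mathcal H$.

*Proof.* We begin with a claim.

*Claim.* Let $2\le\dim U\le r$. Prescribe a list of $F$ dimensions between $3$ and $\dim U$, all of the same parity as $\dim U$, each occurring at most $q$ times. Then $xU\succeq\sum B$ for some subspaces $B$ of the prescribed dimensions, provided that either

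1. $\dim U$ is even and $x\ge2(q+1)$; or
2. $\dim U$ is odd, $x\ge4(q+1)$ and $x\equiv F\pmod{q+1}$.

First use at most $q$ copies of $U$ as the holes of full dimension. We may then assume that all holes are proper subspaces, with $x>q+1$ in case 1 and $x>3(q+1)$ in case 2. The congruence is preserved.

In case 1, regard $U$ as an $\mathbb F_{q^2}$-space and choose the holes by Lemma 7. Since $x\ge r$, the function $xU-\sum B$ is a sum of $\mathbb F_{q^2}$-points, so it is good.

In case 2, suppose first that $\dim U\le7$. Then $F\le2q<x$. Use $U\succeq B$ for each hole, and (F2) for the other $x-F$ copies of $U$.

Now suppose $\dim U\ge9$. Split the list into $j$ groups of size $r+q+1$ and a remainder of size at most $r+q$. Since $F\le qr/2$, we have $j\le r/2$. Choose a $6$-space $Y\le U$ and a spread of $Y$ by $3$-spaces $T_1,\dots,T_{q^3+1}$. By (F3) and (F2),
$$(q+1)U\succeq(q+1)Y\succeq(q+1)(T_1+\dots+T_j).$$
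For group $i$, regard $U/T_i$ as an $\mathbb F_{q^2}$-space and choose holes $B\ge T_i$ by Lemma 7, taking $B=T_i$ in dimension $3$. Then
$$r(U-T_i)-\sum(B-T_i)=rU+(q+1)T_i-\sum B$$
is a sum of terms $L-T_i$ with $\dim L/T_i=2$, so it is good. For each hole in the remainder, use $U\succeq B$.

We have used at most $(q+1)+r^2/2+(r+q)\le3(q+1)$ copies of $U$. Their number is congruent to $F$ modulo $q+1$, so (F2) disposes of the unused copies. This proves the claim.

To prove the proposition, choose $Z\le V$ of codimension $3$. By Lemma 10 with $f_1=0$, we have $(q+1)V\succeq MZ+\mathcal H_0$, where $\mathcal H_0$ consists of the $e_{m-1}$ hyperplane holes. Applying (F3) to a further $2(q+1)$ or $4(q+1)$ copies of $V$ gives
$$\sigma V\succeq xV+yZ+\mathcal H_0,$$
where the even-dimensional member of $\{V,Z\}$ has coefficient at least $2(q+1)$, and the odd-dimensional member has coefficient at least $4(q+1)$.

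Assign each remaining hole to $V$ or $Z$ according to the parity of its dimension. Modulo $q+1$, the number $[i]$ is $0$ for even $i$ and $1$ for odd $i$. So (1) and a count of points give the congruence required in case 2. Apply the claim to $V$ and to $Z$. ∎

## 5. Proof of Theorem 1

Given $d$, put $s=\lceil\gamma(d)/[h]\rceil$. Dropping the ceilings gives
$$\frac{s}{[m]}\ge\frac{d}{q^m[h]}. \tag{10}$$
By Lemma 4, $d\le d^*$. It suffices to construct an $s$-packing of size $s+d^*$. Indeed, any $s+d$ of its members give a code of length $s+d$ and distance at least $d$, and (G) forces the distance to be exactly $d$.

**Reduction to $h=b$.** Keep $s$ and $m$ fixed, and suppose $h\ge m$. The definitions of packings and representations also make sense for $h=0$. Since $[h]=[h-m]+q^{h-m}[m]$, passing from $h-m$ to $h$ leaves the greedy digits unchanged. It increases $\sigma$ by $sq^{h-m}$, and hence $d^*$ by $sq^h$.

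By the proof of (F1), with $m$ in place of $h$, the points of $\mathbb F_q^{h+m}\setminus\mathbb F_q^h$ can be partitioned into $q^h$ subspaces of dimension $m$. Adding $s$ copies of this partition to an $s$-packing in $\mathbb F_q^h$ increases its size by exactly $sq^h$.

So it suffices to construct the packing with $h$ replaced by $b$. For this reduced problem, (10) gives
$$\sigma\ \ge\ \frac{s[b]}{[m]}\ \ge\ \frac{d\,[b]}{q^m[h]} .$$

(a) If $b=0$, the reduced problem has $d^*=0$. Take $s$ copies of $\mathbb F_q^m$.

(b) If $b=1$ and $d>(m-1)q^m[h]$, then $\sigma\ge m$. Lemma 7 gives a hole sum in $\mathbb F_q^{m+1}$ covering each point at most $\sigma$ times. Every nonnegative integer function is a sum of points, so Lemma 5 applies.

(c) If $b\ge2$ and $d\ge(7+(q-1)m/[b])q^m[h]$, then $\sigma\ge7[b]+(q-1)m\ge7[b]+E$. Apply Proposition 11 and Lemma 5.

(d) If $b=2$, $q\ge(m+2)^2$ and $d\ge7q^m[h]$, then $\sigma\ge7(q+1)$. Apply Proposition 12 and Lemma 5.

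The uniform bound follows from (a)–(c), since $[b]>q-1$ for $b\ge2$. ∎

The proof also shows that an $s$-packing of size $s+d^*$ exists for every $s\ge(m+7)[m]$.

## 6. Proof of Theorem 2

We use the divisibility and the second moment of the multiset of uncovered points. This method is classical for partial spreads [3, 4].

**Lemma 13.** Consider any representation (1) with distance $d\ge1$ and $\theta:=\sum_te_tq^{t-m}\le1$. Suppose that (G) is attained at $d$. Then:

* (i) $s(E-\theta)\ge\theta(1-\theta)q^m$.
* (ii) If $q\ge4$ and $E=e_{m-1}=2$, then $s\ge q^{m-1}$.

*Proof.* By (2), a code attaining (G) has length at most $d+s$. Padding it with zero coordinates gives an $s$-packing $U_1,\dots,U_{d+s}$. The function $\mu=sV-\sum U_i$ satisfies $0\le\mu\le s$. Using (1) and $d=(\sigma-\theta)q^m$, its total multiplicity is
$$|\mu|=sq^m[h]-d[m]=\frac{q^m(E-\theta)}{q-1}. \tag{11}$$

Put $\Delta=q^{m-1}$. For a uniformly random linear form $f$ on $V$, possibly zero, let
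$$X=\frac1\Delta\sum_{P:\ f(P)\ne0}\mu(P).$$
Each $U_i$ has $0$ or $\Delta$ points outside $\ker f$, and $V$ has $0$ or $q^{r-1}$. Hence $X$ is an integer.

For distinct points $P$, the events $f(P)\neq0$ are pairwise independent, each with probability $1-1/q$. Therefore
$$\mathbb EX=E-\theta,\qquad \operatorname{Var}X=\frac{q-1}{q^2\Delta^2}\sum_P\mu(P)^2\le\frac{s(E-\theta)}{q^m}.$$
As $X$ is an integer, $(X-E)(X-E+1)\ge0$. Taking expectations gives $\operatorname{Var}X\ge\theta(1-\theta)$, which proves (i).

In (ii) we have $|\mu|=2\Delta$. Let $\mu(P)>0$. Every form vanishing on $P$ has $X\le1$, and the zero form has $X=0$. Averaging over these forms gives $(1-1/q)(2\Delta-\mu(P))<\Delta$. For $q\ge4$ this implies $\mu(P)>2\Delta/3$. So $\mu$ is supported on at most two points, and one of them has multiplicity at least $\Delta$. Hence $s\ge\Delta$. ∎

Now fix $r,h$ with $b\ne0$, and put $g=\gcd(m,h)$. Then $m\ge2g$ and $r\ge3$. All asymptotics below are for $q\to\infty$.

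By the arithmetic identity in (11), a representation with $E=O(q)$ and $s\sim\xi q^{m-1}$, where $\xi>0$, has distance $d\sim\xi q^{r-1}$. We exhibit such representations that violate Lemma 13.

**Case $g\ge2$.** Let $a=\lfloor q/2\rfloor$. Starting from zero digits, add $a$ to $e_{m-1}$, add $q-a$ to $e_{g-1}$, and add $1$ to $e_1$. Then $E=q+1$ and
$$\sum_te_t[t]\equiv q[g-1]+1\equiv0\pmod{[g]} .$$
Since $\gcd([h],[m])=[g]$, equation (1) is solvable for all positive $s$ in one residue class modulo $[m]/[g]=O(q^{m-2})$. Moreover,
$$a/q\le\theta\le a/q+q^{-g},$$
so $\theta\to1/2$. For any fixed $0<\xi<1/4$, choose $s\sim\xi q^{m-1}$ in this class. Then (i) fails for large $q$. This proves Theorem 2(a) in this case.

Under the hypotheses of Theorem 2(b) we have $g=h$. For every $q$ we have $1/3\le\theta\le3/4$, so $\theta(1-\theta)\ge3/16$. Put $\sigma=\lfloor[h]/16\rfloor$. We may assume $\sigma\ge1$, since otherwise the assertion is trivial. As $\sum_te_t[t]\le\theta[m]<[m]$, equation (1) defines a positive integer $s$, and
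$$s<\frac{[m]}{16}<\frac{3q^m}{16(q+1)} .$$
So (i) fails, and $D_q(r,h)\ge(\sigma-\theta)q^m>([h]/16-2)q^m$. This proves Theorem 2(b).

**Case $g=1$.** For $0\le t<m$, define $a(t)\in\{0,\dots,m-1\}$ by $a(t)h\equiv t\pmod m$, and put
$$u_t=\sum_{v:\ a(v)<a(t)}q^v .$$
Since $q^m\equiv1\pmod{[m]}$,
$$u_t[h]\equiv\sum_{j=0}^{a(t)-1}q^{jh}[h]=[a(t)h]\equiv[t]\pmod{[m]} .$$

Suppose $a(m-2)<a(m-1)$. Then $q^{m-2}\le u_{m-1}\le[m-1]$. The integer $s=[m]-2u_{m-1}$ has a representation with $E=e_{m-1}=2$. It satisfies $s\sim q^{m-1}$, and $s<q^{m-1}$ because $[m-1]<2q^{m-2}$. So (ii) fails for $q\ge4$, with $\xi=1$.

Suppose instead that $a(m-1)<a(m-2)$. Then $m\ge3$, $u_{m-1}=O(q^{m-3})$ and $[m]-u_{m-2}=q^{m-2}+O(q^{m-3})$. Put $c=\lfloor q/4\rfloor$ and
$$s=c\,([m]-u_{m-2}-u_{m-1})\sim q^{m-1}/4 .$$
This $s$ has a representation with $e_{m-1}=e_{m-2}=c$ and all other digits zero. Here $\theta\to1/4$, so $s(E-\theta)\sim q^m/8$, whereas $\theta(1-\theta)q^m\sim3q^m/16$. So (i) fails for large $q$, with $\xi=1/4$. ∎

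## 7. Proof of Corollary 3

Put $Q=q^h$ and $k=r/h$, and write $[i]_Q=(Q^i-1)/(Q-1)$, so that $[m]/[h]=[k-1]_Q$. By (2), Lemma 4 and the last remark of Section 5, every representation of an integer $s\ge(m+7)[m]$, with distance $d$, yields an additive code of length $s+d$ and distance at least $d$.

Suppose $(q,h)\ne(2,2)$, and take $s=\sigma[k-1]_Q-Q$. Apply (G) and Lemma 4 over $\mathbb F_Q$, with $1$ in place of $h$. They show that a linear code with $n-d\le s$ has
$$n\le s+\sigma q^m-q^{2h}.$$
On the other hand, the identity $Q[h]=h[1]+\sum_{t=h}^{2h-1}(q-1)[t]$ gives a representation of $s$ with distance $\sigma q^m-q^{2h}+(q^h-hq)$. The gain $q^h-hq$ is positive.

If $q=h=2$, then $k\ge4$, and we take $s=\sigma[k-1]_4-13$. Since $13=2[2]_4+3[1]_4$, linear codes have $n\le s+\sigma2^m-44$. Since $13[2]=[5]+[3]+[1]$, there is an additive code of length $s+\sigma2^m-42$. ∎

Without the explicit range of $s$, the corollary also follows from these computations and the main theorem of [5].

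## 8. What remains open

We have not determined the exact constant in $D_q(r,h)=\Theta(q^{r-1})$. For $b\ge2$ it lies asymptotically between $1/4$ and $7$. For $b=1<h$ our arguments place it only between $1$ and $m-1$. For fixed $q$ and $h$, we do not know whether the term linear in $m$ in Theorem 1(c) is necessary.
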